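\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal dimension bound for stable and unstable sets]{The optimal dimension bound for stable and unstable sets of positive entropy $C^1$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
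\subjclass[2020]{37A35, 37C45, 37D25}

\begin{abstract}
For an ergodic measure of positive entropy of any $C^1$ diffeomorphism, we show that almost every local unstable set has Hausdorff dimension at least the Lyapunov dimension determined by the entropy and all the positive exponents. The same holds for stable sets. The bound is attained for every admissible choice of entropy and positive exponents, and it cannot be improved for hyperbolic measures either. In particular, a hyperbolic measure of positive entropy can have totally disconnected stable and unstable sets.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$ with distance $d$, and let $\mu$ be an ergodic invariant probability measure. The \emph{stable set} and the \emph{$\delta$-stable set} of $x\in M$ are
\begin{align*}
W^s(x,f)&=\{y\in M: d(f^nx,f^ny)\to0\text{ as }n\to+\infty\},\\
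W^s_\delta(x,f)&=\{y\in W^s(x,f): d(f^nx,f^ny)\le\delta\text{ for all }n\ge0\}.
\end{align*}
The unstable sets $W^u(x,f)$ and $W^u_\delta(x,f)$ are the corresponding sets for $f^{-1}$. If $f$ is $C^{1+\alpha}$ and $\mu$ has $u$ positive Lyapunov exponents, then by Pesin theory \cite{Pe} almost every unstable set contains a $u$-dimensional manifold. In class $C^1$ this survives under a domination hypothesis \cite{ABC}, but not in general. Pugh \cite{Pu} found an orbit with nonzero exponents and no invariant manifold. Bonatti, Crovisier and Shinohara \cite{BCS} found \emph{hyperbolic} measures, that is, measures without zero exponents, whose stable and unstable sets are single points.

The measures of \cite{BCS} have zero entropy. Feng, Gao, Huang and Lian showed that positive entropy prevents such a collapse \cite[Theorem~1.1]{FGHL}.

\begin{theorem}
If $f$ is $C^1$, $h_\mu(f)>0$ and $\lambda_1$ is the largest exponent of $\mu$, then $\dim_H W^u_\delta(x,f)\ge h_\mu(f)/\lambda_1$ for every $\delta>0$ and $\mu$-a.e.\ $x$.
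\end{theorem}

They also gave an example in which both sides equal $1$. This leaves two questions. What is the best bound when all the positive exponents are known? And does positive entropy force unstable sets to contain curves, or at least to have dimension $1$ or more? We answer both.

Given $\lambda_1\ge\dots\ge\lambda_u>0$ and $0<h\le\lambda_1+\dots+\lambda_u$, the \emph{Lyapunov dimension} is
\begin{equation}\label{eq:D}
D(h;\lambda_1,\dots,\lambda_u):=k+\frac{h-\lambda_1-\dots-\lambda_k}{\lambda_{k+1}},
\end{equation}
where $0\le k<u$ satisfies $\lambda_1+\dots+\lambda_k\le h\le\lambda_1+\dots+\lambda_{k+1}$. Let $D_\mu(f)$ be its value at $h=h_\mu(f)$ and the positive exponents of $\mu$, counted with multiplicity. It is well defined by the Margulis--Ruelle inequality. Our main results are the next two theorems.

\begin{thm}\label{thm:lower}
Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold and let $\mu$ be an ergodic measure with positive entropy. Then for every $\delta>0$,
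\[
\dim_H W^u_\delta(x,f)\ge D_\mu(f)\quad\text{and}\quad \dim_H W^s_\delta(x,f)\ge D_\mu(f^{-1}),\qquad\mu\text{-a.e. }x.
\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\lambda_1\ge\dots\ge\lambda_u>0$ and $0<h\le\lambda_1+\dots+\lambda_u$, and put $D=D(h;\lambda_1,\dots,\lambda_u)$.
\begin{enumerate}
\item There are a $C^1$ diffeomorphism $f$ of a torus of dimension at most $4u+8$ and an ergodic measure $\mu$, with entropy $h$ and nonzero exponents $\pm\lambda_1,\dots,\pm\lambda_u$, such that
\[
\dim_HW^u(x,f)=\dim_HW^s(x,f)=D,\qquad\mu\text{-a.e. }x.
\]
\item For every $\epsilon>0$ there are a $C^1$ diffeomorphism $f$ of such a torus and a hyperbolic ergodic measure $\mu$, with entropy $h$ and positive exponents $\lambda_1,\dots,\lambda_u$, for which both dimensions are at most $D+\epsilon$ almost everywhere. Unless $u-1<D<u$, one can take $\epsilon=0$.
\end{enumerate}
\end{thm}

\begin{rmk}\mbox{}
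\begin{enumerate}
\item One has $D\ge h/\lambda_1$, with equality only if $\lambda_1=\dots=\lambda_{\lceil D\rceil}$. If $\mu$ satisfies Pesin's entropy formula, then $D_\mu(f)=u$, the dimension of the unstable manifolds in the smooth theory.
\item Together the theorems say that $D$ is the best lower bound in terms of the entropy and the positive exponents, both among all ergodic measures and among hyperbolic ones. We do not determine the best bound on a fixed manifold of small dimension, such as a surface. Nor do we know whether $\epsilon=0$ is possible in (2) when $u-1<D<u$.
\end{enumerate}
\end{rmk}

The case $u=2$, $\lambda_1=\lambda_2=1$, $h=t$ answers the second question.

\begin{cor}
For each $t\in(0,1)$, some $C^1$ diffeomorphism of a torus has a hyperbolic ergodic measure of positive entropy for which almost all stable and unstable sets have Hausdorff dimension $t$. In particular, these sets are totally disconnected.
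\end{cor}

Most of the work goes into the following statement.

\begin{thm}\label{thm:core}
Let $\lambda_1\ge\dots\ge\lambda_r>0$ and $0\le h<\lambda_1$. There are a $C^1$ diffeomorphism $f$ of $\T^{4r+8}$ and an ergodic measure $\mu$ of entropy $h$ with the following properties.
\begin{enumerate}
\item The nonzero exponents are $\pm\lambda_1,\dots,\pm\lambda_r$. For $\mu$-a.e.\ $x$, both $W^s(x,f)$ and $W^u(x,f)$ have Hausdorff dimension at most $h/\lambda_1$.
\item For each $\eta>0$ there is a homeomorphism $H$, H\"older of every exponent less than $1$, such that $HfH^{-1}$ is a $C^1$ diffeomorphism. The exponents of $H_*\mu$ are those of $\mu$, with $\lambda_r$ replaced by $\lambda_r+(2r+8)\eta$ and each zero replaced by $-\eta$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:sharp} follows by taking products. Let $k=\lfloor D\rfloor$. By \cite[Corollary~1.6]{BKR}, for each $\lambda>0$ there is a smooth area-preserving Anosov diffeomorphism of $\T^2$ with exponents $\pm\lambda$. The product of these maps for $\lambda_1,\dots,\lambda_k$ is mixing and has entropy $\lambda_1+\dots+\lambda_k$. Its stable and unstable sets are immersed $k$-manifolds. If $k=u$, we are done. Otherwise multiply it by the system of Theorem~\ref{thm:core} for the $r=u-k$ exponents $\lambda_{k+1},\dots,\lambda_u$ and the entropy $h'=(D-k)\lambda_{k+1}$. The product is ergodic, and its typical stable and unstable sets have dimension at most $k+h'/\lambda_{k+1}=D$. With Theorem~\ref{thm:lower} this gives (1).

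For (2), keep $h'$, start from $\lambda_u-(2r+8)\eta$ in place of $\lambda_u$ with $\eta$ small, and conjugate by $H$. The map $H$ does not increase Hausdorff dimension. The resulting bound tends to $D$ as $\eta\to0$. It equals $D$ unless $r=1$ and $h'>0$, which is the case $u-1<D<u$.

To prove Theorem~\ref{thm:core} we must destroy the unstable curves that run through the gaps of a horseshoe, while keeping its entropy. We let a horseshoe run with long, rare pauses. During a pause, a $C^1$-small perturbation exchanges a block of digits of the expanding coordinate with digits stored in a neutral coordinate. This preserves a compact set $K$. Any orbit that converges to $K$ from outside is held up infinitely often at a subexponentially small distance from $K$. Two more coordinates detect the delay and push the orbit away. Finally, a conjugacy that is singular along $K$ removes the zero exponents.

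We mention some related work. For the conditional measures on unstable manifolds, the lower bound \eqref{eq:D} follows from the Ledrappier--Young formula \cite{LY}, which Tong \cite{To} has extended to $C^1$ diffeomorphisms with dominated Oseledets splitting. Without domination, bounds that use the largest exponent appear in \cite{HZ,FGHL} and, for random systems, in \cite{LMZ}. Our proof of Theorem~\ref{thm:lower} combines the partition of \cite{FGHL} with the covering estimate of Douady and Oesterl\'e \cite{DO}; see \cite{FS} for upper bounds of this kind for $C^1$ repellers. The idea of exchanging directions by many small rotations along a non-dominated piece of orbit is due to Ma\~n\'e and Bochi \cite{Bo}; see also \cite{BB,BCS}. For $C^1$ limits of conjugates in dimension one, see \cite{Na}.

In \S~\ref{se:pre} we collect the facts we use, and in \S~\ref{se:lower} we prove Theorem~\ref{thm:lower}. The two assertions of Theorem~\ref{thm:core} are proved in \S~\ref{se:example} and \S~\ref{se:hyp}. The conjugacy lemma needed for the second is proved in the appendix.

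\section{Preliminaries}\label{se:pre}

\subsection{Lyapunov exponents}
Let $m=\dim M$, and let $\sigma_1\ge\dots\ge\sigma_m$ denote singular values. For ergodic $\mu$, the uniformly bounded functions $\frac1n\log\sigma_i(\Dif f^n)$ converge almost everywhere to the exponents $\lambda_i$. For $\lambda>0$ put
\[
\Gamma_N(x):=\prod_{i=1}^m\max\{1,e^{-N\lambda}\sigma_i(\Dif f^N(x))\}.
\]
This function is continuous, and
\begin{equation}\label{eq:c}
\lim_{N\to\infty}\frac1N\int\log\Gamma_N\dif\mu=\sum_{i=1}^m\max\{\lambda_i-\lambda,0\}.
\end{equation}

\subsection{Local entropy}
Let $B_n(y,\rho)=\{z:d(f^iy,f^iz)<\rho\text{ for }0\le i<n\}$ be the Bowen ball. We use the following part of \cite[Theorem~1.3]{FGHL}.

\begin{thm}\label{thm:partition}
Let $f$ be a homeomorphism of a compact metric space, let $\mu$ be ergodic with $h_\mu(f)>0$, and let $\delta>0$. There is a measurable partition $\xi$ with $\xi(x)\subset W^u_\delta(x,f)$ whose conditional measures $\mu_x$ satisfy, for $\mu$-a.e.\ $x$,
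\[
\lim_{\rho\to0}\liminf_{n\to\infty}\frac{-\log\mu_x(B_n(y,\rho))}{n}=h_\mu(f),\qquad\mu_x\text{-a.e. }y.
\]
\end{thm}

\subsection{Flat maps and thin sets}
We take $\T=\R/40\Z$. Subsets of $(-20,20)^m$ are regarded as subsets of $\T^m$, and derivatives as matrices. A map $F$ from a compact set $K\subset\T^m$ to a Euclidean space is \emph{flat} if $|F(p)-F(p')|=o(d(p,p'))$ uniformly as $d(p,p')\to0$. By Whitney's theorem \cite{Wh}, a flat map has a $C^1$ extension to $\T^m$ whose derivative vanishes on $K$.

We call $K$ \emph{thin} if each of its $m$ coordinate projections has Lebesgue measure zero. Thin sets are totally disconnected.

\section{Lower bound by the Lyapunov dimension}\label{se:lower}

\subsection{A covering estimate}

\begin{lem}\label{lem:cover}
There is a constant $A$, depending only on $m$, with the following property. For all $\lambda>0$ and $N\ge1$ there is $r_0>0$ such that every nonempty set $E$ of diameter at most $r\le r_0$ can be partitioned into at most $A\inf_E\Gamma_N$ sets whose images under $f^N$ have diameter at most $e^{N\lambda}r$.
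\end{lem}

\begin{proof}
Fix $x\in E$ and use exponential charts at $x$ and $f^Nx$. If $r_0$ is small, independently of $x$, then the charts are $2$-bi-Lipschitz on the sets involved, $\Gamma_N(x)\le2\inf_E\Gamma_N$, and $f^N$ differs from $\Dif f^N(x)$ by at most $r$ on the ball of radius $r$. So $f^NE$ lies in a box with sides $2(\sigma_i+1)r$, where $\sigma_i=\sigma_i(\Dif f^N(x))$. Cover this box by a grid of cubes of side $e^{N\lambda}r/(2\sqrt m)$. The $i$th side needs at most $9\sqrt m\max\{1,e^{-N\lambda}\sigma_i\}$ cubes, so $A=2(9\sqrt m)^m$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
It suffices to treat unstable sets. Write $h=h_\mu(f)$, take $k$ as in \eqref{eq:D}, and put $\lambda=\lambda_{k+1}$. If $c$ denotes the right side of \eqref{eq:c}, then $D_\mu(f)=(h-c)/\lambda$. Fix a small $\epsilon>0$, and choose $N$ with $\int\log(A\Gamma_N)\dif\mu<N(c+\epsilon)$. For $\mu$-a.e.\ $y$ the limits
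\[
\lim_{n\to\infty}\frac1n\sum_{i<n}\log\big(A\Gamma_N(f^{iN+l}y)\big),\qquad 0\le l<N,
\]
exist. By ergodicity of $f$, their mean over $l$ is $\int\log(A\Gamma_N)\dif\mu$. Hence one of them is less than $N(c+\epsilon)$.

Let $\xi$ be given by Theorem~\ref{thm:partition}. For $\mu$-a.e.\ $x$ we can now find $l<N$, $n_0$, $\rho>0$ and a Borel set $Y\subset\xi(x)$ with $\mu_x(Y)>0$ such that, for $y\in Y$ and $n\ge n_0$,
\begin{equation}\label{eq:good}
\prod_{i<n}A\Gamma_N(f^{iN+l}y)\le e^{nN(c+\epsilon)},\qquad \mu_x(B_{nN}(y,\rho))\le e^{-nN(h-\epsilon)}.
\end{equation}
Let $L\ge1$ be a Lipschitz constant of $f$, and fix $0<r_1<L^{-2N}\min\{r_0,\rho\}$.

Let $E\subset Y$ be nonempty, of diameter at most $r_1e^{-nN\lambda}$, where $n\ge n_0$. Apply Lemma~\ref{lem:cover} to $f^lE$, then to the $f^N$-images of the pieces, and so on, $n$ times. Pulling back gives $n$ successively finer partitions of $E$ into nonempty sets. A piece of the $i$th partition has $f^{iN+l}$-image of diameter at most $L^Nr_1e^{-(n-i)N\lambda}$. Hence each final piece lies in $B_{nN}(y,\rho)$ for any of its points $y$.

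Give $E$ weight $1$, and at each subdivision share the weight of a piece equally among its parts. By the first inequality in \eqref{eq:good}, each final piece has weight at least $e^{-nN(c+\epsilon)}$. So there are at most $e^{nN(c+\epsilon)}$ final pieces. By the second inequality, the outer $\mu_x$-measure of $E$ is at most $e^{-nN(h-c-2\epsilon)}$. The mass distribution principle gives
\[
\dim_HW^u_\delta(x,f)\ge\dim_HY\ge\frac{h-c-2\epsilon}{\lambda}.
\]
Let $\epsilon\to0$ along a sequence. \qed

\section{Diffeomorphisms with small stable/unstable sets}\label{se:example}

This section proves assertion (1) of Theorem~\ref{thm:core}. In \S~\ref{subse:base} we build a zero entropy base that schedules the pauses, and in \S~\ref{subse:g} a skew product $g$ over it with an invariant set $K$. In \S~\ref{subse:asym} we study the orbits asymptotic to $K$. In \S~\ref{subse:f} we eliminate those outside $K$.

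\subsection{Construction of the base}\label{subse:base}
Fix a real number $\ell\ge7$. Choose integers $L_k\ge(9/5)^k$, $k\ge0$, such that $L_k-(9/5)^k$ is bounded and
\begin{equation}\label{eq:ell}
\sum_{k\ge0}(L_k+1)2^{-k-1}=\ell.
\end{equation}
This is possible because $L_k=\lceil(9/5)^k\rceil$ gives a sum at most $7$, and the remainder can be expanded in base $2$.

Put $\alpha_k=\pi/(L_k+2)$, $c_k=\tan^2\alpha_k$ and $\kappa_c(\tau)=(\tau+c)/(1-\tau)$. Let $\Theta_k$ consist of the points
\[
\tau_{k,i}=-\tan\alpha_k\,\cot\big((i+1)\alpha_k\big),\qquad0\le i\le L_k.
\]
They increase from $-1$ to $1$, and $|\tau_{k,i}|\le1/(1+\min\{i,L_k-i\})$. The addition formula for the tangent gives $\kappa_{c_k}(\tau_{k,i})=\tau_{k,i+1}$ for $i<L_k$. The sets $\Theta_k$ converge to $\Theta_\infty=\{0\}\cup\{\pm1/n:n\ge1\}$. Put $c_\infty=0$.

Let $\Z_2$ be the group of dyadic integers, with valuation $\ord$ and $\ord 0=\infty$. Define $\iota:\Z_2\to\mathbb C=\R^2$ by
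\[
\iota(\omega)=\sum_{k\ge0}3^{-k}\exp\big(2\pi\sqrt{-1}\,\omega/2^{k+1}\big).
\]
If $\ord(\omega-\omega')=k$, the terms of index less than $k$ agree and those of index $k$ are opposite. Hence
\begin{equation}\label{eq:iota}
\begin{gathered}
3^{-k}\le|\iota(\omega)-\iota(\omega')|\le3^{1-k},\\
|\iota(\omega+1)-\iota(\omega)-\iota(\omega'+1)+\iota(\omega')|\le8\cdot6^{-k}.
\end{gathered}
\end{equation}
We identify $\omega$ with $\iota(\omega)$, and consider the compact set
\[
\Omega=\{(\omega,\tau):\omega\in\Z_2,\ \tau\in\Theta_{\ord\omega}\}\subset\R^3 .
\]
It is thin, since $\iota(\Z_2)$ is covered by $2^k$ sets of diameter $3^{1-k}$ and $\tau$ takes countably many values. Each of the sets $\Omega^\pm=\Omega\cap\{\tau=\pm1\}$ is at distance at least $1/2$ from the rest of $\Omega$. Define a homeomorphism of $\Omega$ by
\[
T(\omega,\tau)=(\omega,\kappa_{c_{\ord\omega}}(\tau))\quad\text{if }\tau<1,\qquad T(\omega,1)=(\omega+1,-1).
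\]
A step that starts in $\Omega^+$ is called \emph{active}. After an active step to $(\omega,-1)$ the orbit makes a \emph{pause} of \emph{order} $\ord\omega$, which lasts $L_{\ord\omega}$ steps if $\omega\ne0$.

The tower over Haar measure on $\Omega^+\cong\Z_2$ gives an ergodic $T$-invariant probability measure $\nu$. By \eqref{eq:ell}, $\nu(\Omega^+)=1/\ell$.

\begin{lem}\label{lem:base}
Identify $\Omega$ with $\Omega\times\{0\}\subset\T^3\times\T^3$. Then $T$ extends to a $C^1$ diffeomorphism of $\T^6$ with $\Dif T=I$ on $\Omega$.
\end{lem}

\begin{proof}
We first show that $T-\id$ is flat. By compactness, it is enough to check this for pairs of points tending to a given $p\in\Omega$. Since $c_k=O((25/81)^k)=o(3^{-k})$, the function $c=c_{\ord\omega}$ is flat by \eqref{eq:iota}.

If $p\in\Omega^+$, the claim follows from \eqref{eq:iota}. Elsewhere the only nonzero component of $T-\id$ is $(c+\tau^2)/(1-\tau)$. If $p$ is the fixed point $\omega=0$, $\tau=0$, we use that the $\tau$-derivative of this expression vanishes at $c=\tau=0$. Near any other $p$, the coordinate $\tau$ equals $\kappa_c^i(-1)$ or $\kappa_c^{-i}(1)$ for a fixed $i$. So it is a smooth function of $c$, and the claim follows again.

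It follows that $T^{-1}-\id$ is flat too. Let $F_\pm:\T^3\to\R^3$ be Whitney extensions of $T^{\pm1}-\id$. Apply in turn the four diffeomorphisms of $\T^3\times\T^3$ that send $(p,p')$ to
\[
(p-p',p'),\qquad(p,p'+F_+(p)),\qquad(p+p',p'),\qquad(p,p'+F_-(p)).
\]
For $p\in\Omega$, the composition sends $(p,0)$ to $(Tp,0)$ with derivative $I$.
\end{proof}

Since $\Dif T=I$ on $\Omega$, for each $j\ge1$ there is $r_j>0$ such that
\begin{equation}\label{eq:rj}
d(T^{\pm1}p,\Omega)\ge e^{-1/j}\min\{d(p,\Omega),r_j\}\qquad\text{for all }p\in\T^6.
\end{equation}
Choose $N_j=2^{k_j}$ with $N_1$ large and
\begin{equation}\label{eq:Nj}
N_j\ge j\log(1/r_j),\qquad N_{j+1}\ge\exp(\exp N_j).
\end{equation}
Let $\rho_j$ be the power of $2$ in $[4j,8j)$, and put
\[
a_j=N_j/\rho_j^2,\qquad b_j=N_j/\rho_j.
\]
Thus $b_{j-1}\ll a_j\ll b_j\ll N_j$, while $\sum b_j/N_j=\infty$.

Let $Z_j$ be the set of $\omega\in\Z_2$ such that
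\begin{equation}\label{eq:Zj}
\omega-m\equiv N_j\pmod{2N_j}\quad\text{for some integer }m\in[b_j/4,b_j/2).
\end{equation}
This set has Haar measure $1/(8\rho_j)$. It depends only on the binary digits in places $\log_2(b_j/4),\dots,k_j$, so the sets $Z_j$ are independent. Call $(\omega,\tau)\in\Omega$ \emph{typical} if each of the points $\pm\omega+n$, $n\in\Z$, lies in infinitely many $Z_j$. By the Borel--Cantelli lemma, typical points form an invariant set of full $\nu$-measure. They have $\omega\notin\Z$, so all their pauses are finite.

\subsection{Construction of $g$}\label{subse:g}
Fix an integer $q\ge1$ and $0<\theta\le1/(10q)$. Consider the digit set $\mathcal D=\{(2i-1-q)/q:1\le i\le q\}$, and put
\[
C=\Big\{\sum_{i\ge1}\gamma_i\theta^{i-1}:\gamma_i\in\mathcal D\Big\},\qquad C_n=\Big\{\sum_{i=1}^n\gamma_i\theta^{i-1}:\gamma_i\in\mathcal D\Big\}.
\]
Then $C=-C\subset[-1,1]$ has measure zero, $C=C_n+\theta^nC$, and distinct points of $C_n$ are at least $20\theta^n$ apart.

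The fibre will be $\T^4$, with coordinates $v=(v_1,v_2,v_3,v_4)$. We call $e_i=d(v_i,C)$ the \emph{errors} of $v$. Let $B$ be a smooth horseshoe diffeomorphism acting on the coordinates $(v_1,v_3)$, with
\[
B(\gamma+\theta x,\,x')=(x,\,\gamma+\theta x')\qquad\text{for }\gamma\in\mathcal D,\ |x|,|x'|\le2.
\]
These branches preserve orientation, and their domains and their images are disjoint rectangles. So we may take $B=B_1$ for a smooth isotopy $(B_t)$ with $B_0=\id$. On $C^4$, the map $B$ removes the first digit of $v_1$ and places it in front of the digits of $v_3$. If all errors are at most $\theta$, then
\begin{equation}\label{eq:Berr}
B^{\pm1}\text{ changes the errors to }(\theta^{\mp1}e_1,\ e_2,\ \theta^{\pm1}e_3,\ e_4).
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Let $R_n^\alpha:\T^2\to\T^2$ rotate the circle of radius $s\theta^n$ about each point of $C_n\times C_n$ by the angle $\alpha\chi(s)$, for $s\le4$, and fix all other points. Put
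\[
S_j^\alpha=R_{a_j}^\alpha\circ R_{b_j}^{-\alpha},\qquad S_j=S_j^{\pi/2}.
\]

\begin{lem}\label{lem:swap}
For $0\le\alpha\le\alpha+\beta\le\pi/2$ the following hold, with constants independent of $j$.
\begin{enumerate}
\item $S_j^\alpha$ is a translation near each point of $C^2$. Moreover $|\partial_\alpha S_j^\alpha|=O(\theta^{a_j})$ and $\Dif\big(S_j^{\alpha+\beta}\circ(S_j^\alpha)^{-1}\big)=I+O(\beta)$.
\item $S_j$ preserves $C^2$. It exchanges, up to sign, the digits of the two coordinates in the places $(a_j,b_j]$, and keeps the others.
\item Let $e=(e_1,e_2)$ be the errors of a point of $\T^2$. If $|e|\le\theta^{b_j}$, then $S_j$ and its inverse preserve $e$. If $6\theta^{b_j}\le|e|\le\theta^{a_j}$, they interchange $e_1$ and $e_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=a_j$ and $b=b_j$. Near a point of $C^2$, the two factors of $S_j^\alpha$ are rigid rotations by opposite angles, so their composition is a translation. The matrices $\Dif R_n^\alpha$ and their inverses are uniformly bounded. They are Lipschitz in $\alpha$ with constant $O(1)$, and in the point with constant $O(\theta^{-n})$. Also $|\partial_\alpha R_n^\alpha|\le4\theta^n$. Since
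\[
S_j^{\alpha+\beta}\circ(S_j^\alpha)^{-1}=R_a^{\alpha+\beta}\circ R_b^{-\beta}\circ R_a^{-\alpha}
\]
and $R_b^{-\beta}$ moves points by at most $4\beta\theta^a$, the chain rule gives (1).

On $C^2$, the map $R_n^{\pm\pi/2}$ sends the pair of digits $(\gamma,\gamma')$ to $\pm(-\gamma',\gamma)$ in every place beyond $n$. This gives (2).

If $|e|\le\theta^n$, the point is within $3\theta^n$ of some $z\in C_n^2$. So $R_n^{\pm\pi/2}$ turns it rigidly about $z$. In this disc the errors are computed from the nearest piece $z+\theta^nC^2$, so they are interchanged. If $|e|\ge6\theta^n$, the point is fixed by $R_n^{\pm\pi/2}$. This gives (3).
\end{proof}

From now on $S_j^\alpha$ acts on $\T^4$, on the pairs $(v_1,v_2)$ and $(v_3,v_4)$ simultaneously. We shall carry out $S_j$ gradually during each pause of order $k_j$. For $0\le i<L_{k_j}$ let
\[
\Omega_{j,i}=\{(\omega,\tau_{k_j,i}):\ord\omega=k_j\}.
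\]
Consecutive points of $\Theta_k$ are at least $c_k/2$ apart, and $c_k/2\ge4^{-k}$ for large $k$. With \eqref{eq:iota}, this shows that $\Omega_{j,i}$ is at distance at least $N_j^{-2}$ from the rest of $\Omega$. Take smooth functions $\psi_{j,i}:\T^6\to[0,1]$, equal to $1$ near $\Omega_{j,i}$, supported within $N_j^{-2}/3$ of it, and with gradient $O(N_j^2)$. Take also a smooth $\psi:\T^6\to[0,1]$, equal to $1$ near $\Omega^+$ and supported within $1/10$ of it. All these supports are disjoint.

With $\beta_j=\pi/(2L_{k_j})$, define $g(p,v)=(Tp,\Phi_p(v))$ on $\T^6\times\T^4$ by
\[
\Phi_p=\begin{cases}
B_{\psi(p)}&\text{on the support of }\psi,\\
S_j^{(i+\psi_{j,i}(p))\beta_j}\circ\big(S_j^{i\beta_j}\big)^{-1}&\text{on the support of }\psi_{j,i},\\
\id&\text{elsewhere}.
\end{cases}
\]
By Lemma~\ref{lem:swap}(1), the contribution of $(j,i)$ to $\Phi_p(v)-v$ is smooth, with $C^1$ norm $O(\beta_j+N_j^2\theta^{a_j})$ in $(p,v)$. These norms tend to $0$ and the supports are disjoint, so the sum converges in $C^1$. Each $\Phi_p$ is a diffeomorphism. Hence $g$ is a $C^1$ diffeomorphism.

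Let $K\subset\Omega\times\T^4$ have fibre $S_j^{i\beta_j}(C^4)$ over $\Omega_{j,i}$, and fibre $C^4$ over the other points of $\Omega$. In particular the fibre over $\Omega^\pm$ is $C^4$. The set $K$ is invariant by Lemma~\ref{lem:swap}(2), and compact because $S_j^\alpha\to\id$ uniformly as $j\to\infty$. It is thin, since each of its countably many distinct fibres is a finite union of translates of subsets of $C^4$. By Lemma~\ref{lem:swap}(1), on $K$ we have
\begin{equation}\label{eq:Dg}
\Dif g=I_6\oplus\diag(\theta^{-1},1,\theta,1)\ \text{ over }\Omega^+,\qquad\Dif g=I\ \text{ elsewhere}.
\end{equation}

We shall also use several fibres $\T^4$ over the same base, each with its own parameters $(q,\theta)$. Then $g$ and $K$ are the fibrewise products. All fibres after the first will have $q=1$, hence $C=\{0\}$. The proofs below apply to each fibre separately.

\subsection{Orbits asymptotic to $K$}\label{subse:asym}
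Call $x\in K$ \emph{typical} if its base point $p$ is typical. Note that
\begin{equation}\label{eq:baseW}
\Omega\cap W^u(p,T)=\Omega\cap W^s(p,T)=\{p\}.
\end{equation}
Indeed, an orbit in $\Omega$ asymptotic to that of $p$ eventually visits $\Omega^+$ at the same times. At these times the two $\Z_2$-coordinates differ by a constant, which must be $0$.

\begin{lem}\label{lem:inside}
If $x\in K$ is typical, then $K\cap W^u(x,g)$ and $K\cap W^s(x,g)$ have Hausdorff dimension at most $\log q/\log(1/\theta)$.
\end{lem}

\begin{proof}
We may assume that $x$ lies over $\Omega^+$. Let $y\in K\cap W^u(x,g)$. It lies in the same fibre, by \eqref{eq:baseW}. The digits of $v_2$ and $v_4$ in places outside $J=\bigcup_j(a_j,b_j]$ never move, so they agree for $x$ and $y$.

Follow the remaining digits of $v_3$ and $v_4$ backwards in time. A digit of $v_3$ advances one place at each active step. A digit of $v_4$ in $(a_j,b_j]$ passes to the same place of $v_3$ at the next pause of order $k_j$, and then advances. So each of these digits eventually becomes the first digit of $v_3$, up to sign, and different digits do so at different times. Hence only finitely many of them differ for $x$ and $y$.

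Thus $K\cap W^u(x,g)$ lies in countably many sets $C\times C'\times\{\text{point}\}$, where $C'\subset C$ has prescribed digits outside $J$. Each such set is covered by $q^{a_j+b_{j-1}}$ sets of diameter at most $3\theta^{a_j}$. Since $b_{j-1}/a_j\to0$, the bound follows. For stable sets, reverse time and exchange the two pairs of coordinates.
\end{proof}

Call $y$ \emph{backward slow} if, for infinitely many $j$, there are a real number $s$ and an integer $n$ with
\begin{equation}\label{eq:slow}
\sqrt{N_j}\le s\le N_j,\qquad n\ge s\sqrt j,\qquad d(g^{-n}y,K)\ge e^{-s}.
\end{equation}
Define \emph{forward slow} in the same way, using $g^n$.

\begin{lem}\label{lem:slow}
If $x\in K$ is typical, then every point of $W^u(x,g)\setminus K$ is backward slow, and every point of $W^s(x,g)\setminus K$ is forward slow.
\end{lem}

\begin{proof}
Let $y\in W^u(x,g)\setminus K$. If its base point is not in $\Omega$, then \eqref{eq:rj} and \eqref{eq:Nj} give \eqref{eq:slow} for all large $j$, with $n=N_j$ and $s=2N_j/j$.

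Otherwise $x$ and $y$ have the same base point. It suffices to show that some backward iterate of $y$ is slow. So we may assume that the base point is $(\omega,1)$, and that $d(g^{-n}x,g^{-n}y)\le\theta$ for all $n\ge0$. Let $y_m^\pm$ be the point of the backward orbit of $y$ over $(\omega-m,\pm1)$. It is at least $m$ steps away from $y$, and its distance from $K$ is at least the norm of its error vector. In fibre coordinates, $y_{m-1}^-=B(y_m^+)$. Also $y_m^+=S_i(y_m^-)$ if $\ord(\omega-m)=k_i$, and $y_m^+=y_m^-$ if there is no such $i$.

Take a large $j$ with $\omega\in Z_j$, and take $m$ as in \eqref{eq:Zj}. Then $S_j$ occurs at index $m$. At the indices $m'$ with $0<|m'-m|<N_j$, only maps $S_i$ with $i<j$ occur. By Lemma~\ref{lem:swap}(3):
\begin{itemize}
\item[$(*)$] these maps and their inverses preserve any pair of errors, $(e_1,e_2)$ or $(e_3,e_4)$, of norm at most $\theta^{b_{j-1}}$.
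\end{itemize}

If one of the two pairs of errors of $y_m^+$ has norm greater than $\theta^{a_j}$, then \eqref{eq:slow} holds with $s=a_j\log(1/\theta)$, because $m\ge b_j/4\ge ja_j$. So assume that both pairs have norm at most $\theta^{a_j}$.

Iterate forwards from $y_m^+$ to $y=y_0^+$. By \eqref{eq:Berr} and $(*)$, the norm of $(e_3,e_4)$ does not increase. Suppose that $e_1(y_m^+)<6\theta^{b_j}$. Since $m<b_j/2$, induction with \eqref{eq:Berr} and $(*)$ gives $e_1\le6\theta^{b_j/2}$ and $e_2\le\theta^{a_j}$ throughout. All errors of $y$ are then at most $6\theta^{a_j}$. This is false for large $j$, since $y\notin K$. Hence $e_1(y_m^+)\ge6\theta^{b_j}$.

By Lemma~\ref{lem:swap}(3), the inverse of $S_j$ now interchanges $e_1$ and $e_2$. So $e_2(y_m^-)\ge6\theta^{b_j}$, and the pair still has norm at most $\theta^{a_j}$. Continue backwards to $y^+_{m+N_j}$. By \eqref{eq:Berr} and $(*)$, $e_1$ does not increase and $e_2$ stays constant. Therefore \eqref{eq:slow} holds with $s=b_j\log(1/\theta)$ and some $n\ge N_j\ge4jb_j$.

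For stable sets, reverse time, exchange $\Omega^+$ with $\Omega^-$ and $(v_1,v_2)$ with $(v_3,v_4)$, and use the $j$ with $-\omega\in Z_j$.
\end{proof}

\subsection{Construction of $f$ and $\mu$}\label{subse:f}
There is a $C^1$ function $\varphi$ that vanishes on $K$ together with its derivative and satisfies $\varphi\ge\min\{1,d(\cdot,K)\}^2$. For instance, take $\varphi=\sum_{k\ge0}4^{1-k}\varphi_k$, where $\varphi_k$ is a smooth $[0,1]$-valued function with gradient $O(2^k)$, equal to $0$ near $K$ and to $1$ where $d(\cdot,K)\ge2^{-k}$.

For $j\ge2$, let $\chi_j:\R\to[0,1]$ be smooth, equal to $1$ on $[3N_{j-1}+3,3N_j]$, supported in $[3N_{j-1}+2,3N_j+1]$, and with $|\chi_j'|\le2$. Put $G(0)=0$ and
\[
G(z)=\epsilon_0\Big(z^4+|z|\sum_{j\ge2}j^{-1/3}\chi_j(-\log|z|)\Big),\qquad0<|z|\le1.
\]
Then $G$ is $C^1$ and $G'(0)=0$. For small $\epsilon_0>0$, it extends to a $C^1$ function on $\T$ with $|G'|<1$. Let $\Psi$ be a smooth function on $\T$ with $\Psi(z)=z^2$ for $|z|\le1$. Add two coordinates $z,t\in\T$, and define a $C^1$ diffeomorphism by
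\[
f(y,z,t)=\big(g(y),\ z+G(z)+\varphi(y),\ t+\Psi(z)\big).
\]
We identify $K$ with the thin invariant set $K\times\{(0,0)\}$. On it, $\Dif f=\Dif g\oplus I_2$.

\begin{lem}\label{lem:kill}
If $x\in K$ is typical, then $W^u(x,f)\cup W^s(x,f)\subset K$.
\end{lem}

\begin{proof}
Let $(y_i,z_i,t_i)_{i\in\Z}$ be the orbit of a point of $W^u(x,f)$. For all sufficiently negative $i$, we regard $z_i$ and $t_i$ as small real numbers. There $z_i$ is nondecreasing in $i$, and it tends to $0$ as $i\to-\infty$. So $z_i\ge0$.

Suppose $y_0\notin K$. By Lemma~\ref{lem:slow}, there are $j,s,n$ as in \eqref{eq:slow} with $j$ arbitrarily large. Then
\[
z_{-n+1}\ge\varphi(y_{-n})\ge e^{-2s}\ge e^{-3N_j}.
\]
While $z_i\le e^{-3N_{j-1}-3}$, each further step multiplies $z_i$ by at least $1+\epsilon_0j^{-1/3}$. After that, each step adds at least $\epsilon_0e^{-12N_{j-1}-12}$. So $z_i$ exceeds $1/2$ within
\[
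O\big(sj^{1/3}+e^{12N_{j-1}}\big)
\]
steps. By \eqref{eq:Nj} and \eqref{eq:slow} this number is $o(n)$, which contradicts $z_i\to0$ as $i\to-\infty$.

Hence $y_0\in K$, and $z_{i+1}=z_i+G(z_i)$ for all $i$. Suppose $z_0\ne0$. Then $z_i>0$ for very negative $i$, and $z_{i+1}/z_i\to1$. So, for large $j$, the sequence enters $I_j=[e^{-3N_j-2},e^{-3N_j-1}]$ in its lower half and then crosses it. On $I_j$ we have $G(z)=\epsilon_0z^4$, so
\[
\sum_{z_i\in I_j}z_i^2=\sum_{z_i\in I_j}\frac{z_{i+1}-z_i}{\epsilon_0z_i^2}\longrightarrow\infty\qquad(j\to\infty),
\]
where the sums run over this crossing. But $t_{i+1}-t_i=z_i^2$, and $t_i$ converges as $i\to-\infty$. This is a contradiction. So $z_0=0$. Then $t_i$ is constant, and hence $0$.

For a point of $W^s(x,f)$, monotonicity gives $z_i\le0$ for large $i$. Thus $|z_i|=|z_{i+1}|+G(|z_i|)+\varphi(y_i)$. If $y_0\notin K$, we get $|z_n|\ge e^{-2s}$ at the forward slow times. The same two growth estimates, read backwards from $n$, give $|z_i|>1/2$ for some $i\ge n/2$, a contradiction. The argument with $I_j$ then applies to $|z_i|$.
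\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}(1)]
If $h>0$, take $q$ large and $\ell=(\log q)/h$. If $h=0$, take $q=1$ and $\ell$ large. Put $\theta_i=e^{-\ell\lambda_i}$. Since $h<\lambda_1$, we have $\theta_1\le1/(10q)$, and $\theta_i\le1/10$ for all $i$. Carry out the construction with $r$ fibres, with parameters $(q,\theta_1),(1,\theta_2),\dots,(1,\theta_r)$. This gives $f$ on $\T^{4r+8}$. By Lemmas~\ref{lem:inside} and~\ref{lem:kill}, the stable and unstable sets of every typical point have dimension at most $\log q/\log(1/\theta_1)=h/\lambda_1$.

On the part of $K$ over $\Omega^+$, take the product of Haar measure and the measure that makes all digits independent and uniform. For fixed $\omega$, the first return map permutes the digits up to sign, so it preserves this measure. A digit that leaves the first place of $v_1$ never returns to $(v_1,v_2)$. So the first digits of $v_1$ at successive returns are independent and uniform, and the return map has entropy at least $\log q$. By Abramov's formula, the corresponding $f$-invariant probability measure $\mu_0$ on $K$ has entropy at least $(\log q)/\ell=h$.

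Almost every ergodic component of $\mu_0$ projects to $\nu$. Such a component is carried by typical points, and its nonzero exponents are $\pm\lambda_1,\dots,\pm\lambda_r$ by \eqref{eq:Dg}. By Theorem~\ref{thm:lower}, its entropy is at most $h$. Therefore almost every component has entropy exactly $h$. Let $\mu$ be one of them.
\end{proof}

\section{Removal of the zero exponents}\label{se:hyp}

\subsection{On limits of cohomologous cocycles}
Let $f$ be a homeomorphism of a compact metric space $K$, and let $A,A':K\to\GL(m,\R)$ be continuous. Write $A\rightsquigarrow A'$ if there is a continuous family $P_\sigma:K\to\GL(m,\R)$, $\sigma\ge0$, such that $P_0=I$ and
\[
P_\sigma(fx)A(x)P_\sigma(x)^{-1}\longrightarrow A'(x)\qquad\text{uniformly as }\sigma\to\infty.
\]
This relation is transitive. If $P$ and $P'$ give $A\rightsquigarrow A'$ and $A'\rightsquigarrow A''$, use $P'_\sigma P_{\zeta(\sigma)}$, where $\zeta$ is continuous, $\zeta(0)=0$, and $\zeta$ grows fast enough.

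\begin{lem}\label{lem:conj}
Let $f$ be a $C^1$ diffeomorphism of $\T^m$, let $K$ be a thin compact invariant set, and suppose $\Dif f|_K\rightsquigarrow A$. Then there is a homeomorphism $H$ of $\T^m$, H\"older of every exponent less than $1$, such that $\tilde f=HfH^{-1}$ is a $C^1$ diffeomorphism and $\Dif\tilde f(Hx)=A(x)$ for $x\in K$.
\end{lem}

The proof is in the appendix. We now show that the pauses allow exponents to be pushed apart. Put $\Delta(t)=\diag(e^t,e^{-t})$. Let $A_t$ be the cocycle over $(\Omega,T)$ equal to $\Delta(t)$ on $\Omega^+$ and to $I$ elsewhere.

\begin{lem}\label{lem:apart}
If $0<t<t'$, then $A_t\rightsquigarrow A_{t'}$.
\end{lem}

\begin{proof}
Let $O_\alpha$ be the rotation of the plane by $\alpha$. For $0<s\le s'$ there is a bounded pair of angles $(\alpha,\beta)(s,s')$, continuous in $(s,s')$ and zero for $s=s'$, such that
\begin{equation}\label{eq:svd}
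O_\beta\,\Delta(s')\,O_\alpha\,\Delta(s')\,O_\beta=\Delta(2s).
\end{equation}
Indeed, in complex notation $\Delta(s')O_\alpha\Delta(s')$ is the map $z\mapsto wz+(\sinh2s'\cos\alpha)\bar z$, where $w=\cosh2s'\cos\alpha+\sqrt{-1}\sin\alpha$. Take $\alpha=\arccos(\sinh2s/\sinh2s')$ and $\beta=-\frac12\arg w$. The determinant is $1$, so $|w|=\cosh2s$, and \eqref{eq:svd} follows.

A \emph{$k$-block} is the piece of orbit between two successive pauses of order at least $k$. It contains $2^k$ active steps. A $(k+1)$-block consists of two $k$-blocks separated by a pause of order $k$.

Fix $k_*\ge1$ such that $L_k\ge10k$ for $k\ge k_*$. For such $k$, to \emph{insert $(\alpha,\beta)$ at level $k$} means to multiply the cocycle
\begin{itemize}
\item by $O_{\alpha/k}$ at the first $k$ steps of every pause of order $k$;
\item by $O_{\beta/k}$ at the first $k$ and the last $k$ steps of every pause of order greater than $k$, including order $\infty$.
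\end{itemize}
These steps form clopen subsets of $\Omega$. Insertions at different levels commute.

For $s\in[t,t']$, obtain $E_{k,s}$ from $A_{t'}$ by inserting $(\alpha,\beta)(2^ks,2^kt')$ at level $k$ and $(\alpha,\beta)(2^{k+1}t,2^{k+1}s)$ at level $k+1$. Then
\[
E_{k,s}=A_{t'}+O(1/k),\qquad E_{k,t'}=E_{k+1,t}.
\]
Enlarge each $(k+2)$-block by $k+1$ steps at both ends. By two applications of \eqref{eq:svd}, the product of $E_{k,s}$ along an enlarged block is $\Delta(2^{k+2}t)$. This is also the product of $A_t$. At all other steps both cocycles equal $I$. Hence the equation
\[
P_{k,s}(Tp)A_t(p)P_{k,s}(p)^{-1}=E_{k,s}(p)
\]
has a unique solution equal to $I$ outside the enlarged blocks and at their endpoints. It takes values in $\mathrm{SL}(2,\R)$, is jointly continuous, and is locally constant in $p$. By uniqueness, $P_{k,t'}=P_{k+1,t}$.

Since $\mathrm{SL}(2,\R)$ is path connected, $I$ can be joined to $P_{k_*,t}$. Follow this path by the paths $s\mapsto P_{k,s}$ for $k=k_*,k_*+1,\dots$. This gives the required family.
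\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}(2)}
On $K$, the derivative $\Dif f$ is a constant diagonal matrix over $\Omega^+$, and the identity elsewhere. Pair the expanding coordinate of the last fibre, with entry $e^a>1$ say, with one of the $2r+8$ neutral coordinates. On this plane the matrix is $e^{a/2}\Delta(a/2)$. Scalar factors play no role in the relation $\rightsquigarrow$, so Lemma~\ref{lem:apart} changes this matrix to
\[
e^{a/2}\Delta(a/2+\ell\eta)=\diag(e^{a+\ell\eta},e^{-\ell\eta}).
\]
Do this for each neutral coordinate in turn, use transitivity, and apply Lemma~\ref{lem:conj}. Since $\nu(\Omega^+)=1/\ell$, the exponents of $H_*\mu$ are as claimed. \qed

\appendix
\section{Proof of Lemma~\ref{lem:conj}}

We build $H$ so that its derivative follows the path $P_\sigma$ very slowly as the point approaches $K$.

\smallskip
\noindent\emph{Step 1: discretization.}
Sample the path finely, and approximate the samples by locally constant maps on the totally disconnected set $K$. We get locally constant $P_n:K\to\GL(m,\R)$, $n\ge0$, with $P_0=I$ and $(P_n\circ f)\,\Dif f\,P_n^{-1}\to A$ uniformly. The path and its inverse are bounded and uniformly continuous on each compact parameter interval. So we can arrange that
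\[
\Lambda_n=\max_K(\|P_n\|+\|P_n^{-1}\|),\qquad\delta_n=\max_K\|P_{n+1}-P_n\|
\]
satisfy $\delta_n\Lambda_n^3\le1/10$ and $\delta_n\Lambda_n^3\to0$. In particular $1/2\le\Lambda_{n+1}/\Lambda_n\le2$. Extend each $P_n$ to a locally constant map near $K$, and extend $A$ to a continuous matrix-valued map on $\T^m$.

\smallskip
\noindent\emph{Step 2: small maps with derivative $I$ near $K$.}
For every open $U\supset K$ and every $\epsilon>0$, there is a smooth $X:\T^m\to\R^m$, supported in $U$, such that
\[
|X|\le\epsilon,\qquad\|\Dif X\|\le2,\qquad\Dif X=I\ \text{ near }K.
\]
Indeed, each coordinate projection of $K$ is a compact null set. So there is a smooth function $\T\to[-1,1]$, equal to $1$ near this projection, with mean zero and arbitrarily small $L^1$ norm. Its primitive can be taken uniformly small. Use these primitives as the components of $X$, and multiply by a fixed cutoff function supported in $U$ and equal to $1$ near $K$.

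\smallskip
\noindent\emph{Step 3: the homeomorphism.}
Choose alternately open neighbourhoods $U_n$ shrinking to $K$, and maps $X_n$ as in Step 2 for $U_n$ and a number $\epsilon_n$ specified below. Take $U_n$ so small that $P_n$ and $P_{n+1}$ are defined on it and obey the bounds $\Lambda_n,\delta_n$ there. For $n\ge1$ require also:
\begin{itemize}
\item[(a)] $U_n\subset U_{n-1}\cap fU_{n-1}\cap f^{-1}U_{n-1}$, and $\Dif X_{n-1}=I$ on $U_n$;
\item[(b)] on $U_n$, the function $\|(P_{n-1}\circ f)\,\Dif f\,P_{n-1}^{-1}-A\|$ exceeds its maximum on $K$ by at most $1/n$.
\end{itemize}
Put
\[
H_n=\id+\sum_{i<n}(P_{i+1}-P_i)X_i .
\]
Outside $U_0$ we have $\Dif H_n=I$. If $i\le n$ is the largest index with $y\in U_i$, the sum of derivatives telescopes and gives
\begin{equation}\label{eq:DH}
\|\Dif H_n(y)-P_i(y)\|\le2\delta_i.
\end{equation}
Thus $H_n$ is a local diffeomorphism homotopic to the identity, and hence a diffeomorphism.

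The map $H_n$ is known before $X_n$ is chosen. So we may take $\epsilon_0\le1$, $\epsilon_n\le\epsilon_{n-1}/2$, and
\[
10\epsilon_n\le\min\{d(H_ny,H_ny'):d(y,y')\ge1/(n+1)\}.
\]
Then $H_n$ converges uniformly to a continuous surjection $H$, with $d(H,H_n)\le2\epsilon_n$. The last condition makes $H$ injective. So $H$ is a homeomorphism, and $H_n^{-1}\to H^{-1}$ uniformly. The $i$th term of the series is $1$-Lipschitz and bounded by $2^{-i}$. Hence the series converges in every H\"older norm of exponent less than $1$.

\smallskip
\noindent\emph{Step 4: convergence of derivatives.}
Let $Q_n(y)=\Dif H_n(fy)\,\Dif f(y)\,\Dif H_n(y)^{-1}$. Suppose $n\ge k\ge1$ and $y\in U_k$, and let $i\ge k$ be the index of $y$ in \eqref{eq:DH}. By (a), the index of $fy$ differs from $i$ by at most $1$. So $\Dif H_n-P_{i-1}$ is $O(\delta_{i-1}+\delta_i+\delta_{i+1})$ at both $y$ and $fy$. Therefore
\[
Q_n(y)=P_{i-1}(fy)\,\Dif f(y)\,P_{i-1}(y)^{-1}+O\big((\delta_{i-1}+\delta_i+\delta_{i+1})\Lambda_i^3\big).
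\]
By (b) and Step 1, $\sup_{n\ge k}\sup_{U_k}\|Q_n-A\|\to0$ as $k\to\infty$. Outside $U_k$, the map $Q_n$ does not depend on $n>k$, again by (a). Hence $Q_n$ converges uniformly to a continuous map $Q$. This limit equals $A$ on $K$, and at any other point it equals some $Q_n$. So it is everywhere invertible.

The diffeomorphisms $H_nfH_n^{-1}$ converge uniformly to the homeomorphism $\tilde f$, and their derivatives $Q_n\circ H_n^{-1}$ converge uniformly to $Q\circ H^{-1}$. Thus $\tilde f$ is a $C^1$ diffeomorphism with $\Dif\tilde f\circ H=A$ on $K$. \qed

\end{document}
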